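\documentclass[a4paper]{article}

\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HS}{L_2}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Weak convergence rates for stochastic evolution equations\\
by conditioning on the retained noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
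\maketitle

\begin{abstract}
We give a short proof of the theorem of Harms and M\"uller on weak and strong
convergence rates for noise discretizations of stochastic evolution equations
with multiplicative noise. The proof conditions on the retained Brownian motions
and controls both errors by one application of Gronwall's lemma. It needs no
Kolmogorov equation, no derivatives with respect to the initial value, and no
regularization of the semigroup.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

This paper gives a short proof of the main theorem of Harms and M\"uller
\cite[Theorem~1.1]{HM}. The theorem states that if all but finitely many
coordinates of the noise in a semilinear stochastic evolution equation are
discarded, then the weak error obeys the same bound as the square of the strong
error. We derive it, under the original hypotheses, from two properties of the
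conditional expectation given the retained noise:
\begin{enumerate}[noitemsep,label=\alph*)]
\item it annihilates stochastic integrals with respect to the discarded noise, and
\item it commutes with linearization around the discretized solution.
\end{enumerate}

The interest of the theorem is that the semigroup need not be smoothing and the
noise may be multiplicative. This is why it applies to stochastic wave, HJMM,
Schr\"odinger, and linearized Korteweg--de Vries equations
\cite[Section~3]{HM}. The original proof replaces the generator by its Yosida
approximations, estimates the first and second derivatives of the solution with
respect to the initial value, verifies Kolmogorov's equation, applies It\^o's
formula to its solution, and passes to the limit. None of these steps occurs
below. The only results that we quote are the well-posedness of equations with
Lipschitz coefficients and the Burkholder--Davis--Gundy inequality.

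Our argument has three steps. First, a change of the law of the initial value
makes fourth moments finite. Second, we condition the equation for the error on
the retained noise. By a) and b), the conditional mean of the error is driven
only by Taylor remainders, which are quadratic in the error. Third, Gronwall's
lemma bounds the second moment of this conditional mean together with the fourth
moment of the error. These two quantities control the weak and the strong error.

The closest earlier work known to us is that of Br\'ehier, Hairer, and Stuart
\cite{BHS} on additive noise. They write the solution as a smooth function of the
stochastic convolution and, when the covariance commutes with the generator,
cancel the first-order Taylor term by independence of the discarded modes. The
same cancellation is used for Karhunen--Lo\`eve truncations in elliptic problems
\cite{Charrier,CD}. For multiplicative noise such a smooth solution map is not
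available in general, and we expand the coefficients instead. The idea of
linearizing the error equation and applying Gronwall's lemma in a weak norm
appears in the work of Andersson, Kruse, and Larsson \cite{AKL}. They use dual
Sobolev--Malliavin norms and point out that their argument is confined to
additive noise. The weak seminorm used here is the $L^2$-norm of a conditional
expectation. Its behavior on stochastic integrals (Lemma~\ref{lem:integral}) is
classical in filtering theory \cite[Chapter~3]{BC}. Bounding an averaged error by
fourth moments of the strong error is also familiar from the antithetic method of
Giles and Szpruch \cite{GS}. The auxiliary space $V$ and the form of the strong
error estimate are taken from \cite{HM}. The recent weak error bounds of Cox and
Urbonas \cite{CU} for noise perturbations of the Burgers equation rest, like
\cite{HM}, on Kolmogorov's equation.

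\subsection{Notation}\label{sec:notation}

We write $\N=\{1,2,\dots\}$. Hilbert spaces are real and separable, and stochastic
bases satisfy the usual conditions. The symbols $L$ and $\HS$ stand for bounded
and Hilbert--Schmidt operators. As in \cite{HM}, $C^2_b$ consists of the twice
continuously Fr\'echet differentiable maps $g$ for which
\[
\|g\|_{C^2_b}=\|g(0)\|+\sup_x\|g'(x)\|+\sup_x\|g''(x)\|
\]
is finite; the map $g$ itself may be unbounded. We drop the subscript of a norm
when the space is clear, but always display it for the space $V$.

\subsection{Main result}\label{sec:result}

The following statement is \cite[Theorem~1.1]{HM}. Its proof reduces it to
Proposition~\ref{prop:error}, which treats initial values with finite fourth
moment and contains the actual error estimate.

\begin{theorem}\label{thm:main}
Let $T\in(0,\infty)$,
let $H$, $U$, and $V$ be Hilbert spaces with a dense continuous inclusion
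$V\subset H$,
let $W$ be an $\Id_U$-cylindrical Wiener process on a stochastic basis
$(\Omega,\F,(\F_t)_{t\in[0,T]},\PP)$,
let $S$ be a strongly continuous semigroup on $H$ whose restriction to $V$ is a
strongly continuous semigroup on $V$,
let $F\in C^2_b(H;H)$ and $B\in C^2_b(H;\HS(U;H))$ restrict to Lipschitz maps
$V\to V$ and $V\to\HS(U;V)$,
and let $\xi\in L^2(\Omega;V)$ be $\F_0$-measurable.
Fix an orthonormal basis $(e_k)_{k\in\N}$ of $U$. For $n\in\N\cup\{\infty\}$ let
$P_n$ be the orthogonal projection onto the closed span of $\{e_k:k<n\}$, and let
$X^n$ be a predictable $H$-valued process with almost surely square integrable
paths such that, almost surely for each $t\in[0,T]$,
\begin{equation}\label{eq:mild}
X^n_t=S_t\xi+\int_0^tS_{t-s}F(X^n_s)\dd s+\int_0^tS_{t-s}B(X^n_s)P_n\dd W_s.
\end{equation}
Then there is $C\in(0,\infty)$ such that all $n\in\N$ and all nonzero
$\phi\in C^2_b(H;\R)$ satisfy
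\[
\|X^\infty_T-X^n_T\|_{L^2(\Omega;H)}^2
+\frac{\big|\EE[\phi(X^\infty_T)]-\EE[\phi(X^n_T)]\big|}{\|\phi\|_{C^2_b}}
\le C\eps_n,
\qquad
\eps_n:=\sup_{x\in V}\frac{\sum_{k=n}^\infty\|B(x)e_k\|_H^2}{1+\|x\|_V^2}.
\]
\end{theorem}

\begin{proof}
Let $R=\gamma(1+\|\xi\|_V^2)$, where $\gamma=\EE[(1+\|\xi\|_V^2)^{-1}]$. Then
$\mathrm{d}\QQ=R^{-1}\mathrm{d}\PP$ defines a probability measure equivalent to
$\PP$. We have $\EE_\QQ[R^2]=\EE_\PP[R]<\infty$, and hence $\xi\in L^4(\QQ;V)$.
As $R$ is $\F_0$-measurable, the increments of $W$ after any time $s$ keep their
law and their independence of $\F_s$ under $\QQ$. Thus $W$ remains a cylindrical
Wiener process. Stochastic integrals are limits in probability of integrals of
elementary processes, so they agree under $\PP$ and $\QQ$, and \eqref{eq:mild}
remains valid. Therefore Proposition~\ref{prop:error} applies under $\QQ$, with a
constant $C_0$ which does not depend on $n$ or $\phi$.

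Let $\G$ be the $\sigma$-algebra generated by $\F_0$ and the retained Brownian
motions $We_k$, $k<n$. Since $R$ is $\G$-measurable, the Cauchy--Schwarz
inequality and \eqref{eq:consequences} give
\begin{align*}
\EE_\PP\|X^\infty_T-X^n_T\|^2
&=\EE_\QQ\big[R\,\|X^\infty_T-X^n_T\|^2\big]
\le\|R\|_{L^2(\QQ)}\,C_0\eps_n,
\\
\big|\EE_\PP[\phi(X^\infty_T)-\phi(X^n_T)]\big|
&=\Big|\EE_\QQ\Big[R\;\EE_\QQ\big[\phi(X^\infty_T)-\phi(X^n_T)\,\big|\,\G\big]\Big]\Big|
\le\|R\|_{L^2(\QQ)}\sqrt2\,C_0\|\phi\|_{C^2_b}\,\eps_n.
\end{align*}
Here $\phi(X^\infty_T)$ and $\phi(X^n_T)$ belong to $L^2(\QQ)\subseteq L^1(\PP)$ by
Lemma~\ref{lem:solutions}.\ref{item:moments}. This proves the theorem with
$C=(1+\sqrt2)\,C_0\|R\|_{L^2(\QQ)}$.
\end{proof}

\subsection{Size of the conditional mean of the error}\label{sec:size}

The following example, which is not needed for the proof, shows the effect of
conditioning. The error has size $\sqrt{\eps_n}$. Its conditional mean does not
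vanish in general, but it is bounded by a multiple of $\eps_n$.

\begin{example}
Let $H=V=\R^2$, $S_t=\Id$, $\xi=0$, $F(x_1,x_2)=(0,\cos x_1)$, and
$B(x)e_k=(\lambda_k,0)$ for a square summable sequence $(\lambda_k)$. Then
$\eps_n=\sum_{k\ge n}\lambda_k^2$. The first component of $X^\infty_t-X^n_t$ is a
centered Gaussian variable with variance $t\eps_n$, which is independent of $\G$.
Hence $\EE\|X^\infty_T-X^n_T\|^2\ge T\eps_n$, whereas
\[
\EE[X^\infty_T-X^n_T\,|\,\G]
=\bigg(0,\ \int_0^T\big(e^{-t\eps_n/2}-1\big)
\cos\Big(\sum_{k<n}\lambda_kW_te_k\Big)\dd t\bigg)
\]
has norm at most $T^2\eps_n/4$.
\end{example}

\section{Error analysis}\label{sec:error}

The goal of this section is Proposition~\ref{prop:error}. It is preceded by three
elementary lemmas, of which the second and third express the properties a) and b)
from the introduction.

\subsection{Setting}\label{sec:setting}

Throughout this section we assume the hypotheses of Theorem~\ref{thm:main} and, in
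addition, that $\xi\in L^4(\Omega;V)$. We fix $n\in\N$ and write
\[
X=X^\infty,\qquad Y=X^n,\qquad Z=X-Y,\qquad P=P_n,\qquad \beta^k_t=W_te_k.
\]
The retained information and the associated conditional expectation are
\[
\G_t=\F_0\vee\sigma(\beta^k_s:s\le t,\ k<n),
\qquad \G=\G_T,
\qquad \Pi=\EE[\,\cdot\,|\,\G].
\]
The operator $\Pi$ is a contraction on $L^2(\Omega;H_1)$ for every Hilbert space
$H_1$. We measure the size of $z\in L^4(\Omega;H_1)$ by
\[
\D(z)=\EE\|\Pi z\|^2+\EE\|z\|^4.
\]

We use two textbook facts \cite[Theorems~7.2 and~4.36]{DZ}.
\begin{enumerate}[label=(\Alph*)]
\item\label{fact:existence}
Given a strongly continuous semigroup on a Hilbert space $H_1$, Lipschitz
coefficients $H_1\to H_1$ and $H_1\to\HS(U;H_1)$, and an $\F_0$-measurable initial
value in $L^4(\Omega;H_1)$, the corresponding mild equation has a predictable
solution whose fourth moments are bounded on $[0,T]$. Up to modifications it is
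the only predictable solution with almost surely square integrable paths.
\item\label{fact:bdg}
There is $c\in(0,\infty)$ such that every predictable $\HS(U;H)$-valued process
$\Psi$ with $\int_0^T\EE\|\Psi_s\|^4\dd s<\infty$ satisfies
$\EE\|\int_0^T\Psi_s\dd W_s\|^4\le c\,\EE\big[(\int_0^T\|\Psi_s\|^2\dd s)^2\big]$.
\end{enumerate}

\subsection{Moments and measurability of solutions}\label{sec:solutions}

Uniqueness allows us to solve \eqref{eq:mild} in a smaller space or on a smaller
filtration. This yields the two properties of the solutions that we need.

\begin{lemma}\label{lem:solutions}
In the setting of Section~\ref{sec:setting} the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item\label{item:moments}
For each $t$ one has $X_t,Y_t\in V$ almost surely, and
$\sup_{t\le T}\EE\big[\|X_t\|_V^4+\|Y_t\|_V^4\big]<\infty$.
\item\label{item:measurable}
The process $Y$ has a $\mathcal B([0,T])\otimes\G$-measurable modification. In
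particular, each $Y_t$ is $\G$-measurable.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item:moments}: Apply \ref{fact:existence} in $V$ with the diffusion
coefficients $B$ and $B(\cdot)P$. As $V\subset H$ continuously, the resulting
processes also solve the equations in $H$. By uniqueness they are modifications
of $X$ and $Y$.

\ref{item:measurable}: The right-continuous hull $(\G_{t+})$ of $(\G_t)$, with
$\G_{T+}=\G$, satisfies the usual conditions and $\G_{t+}\subseteq\F_t\cap\G$. The
equation for $Y$ involves only $\xi$ and the processes $\beta^k$, $k<n$, which are
independent Brownian motions for this filtration. By \ref{fact:existence} it has a
$(\G_{t+})$-predictable solution. This is also a solution for the filtration
$(\F_t)$, and hence a modification of $Y$. The last claim follows because $\G$
contains all null sets.
\end{proof}

\subsection{Conditional expectations of stochastic integrals}\label{sec:integrals}

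The next lemma is It\^o's isometry after conditioning. Only the retained columns
of the integrand appear on the right-hand side, and only through their conditional
means.

\begin{lemma}\label{lem:integral}
Let $\Psi$ be a predictable $\HS(U;H)$-valued process with
$\int_0^T\EE\|\Psi_s\|^2\dd s<\infty$. Then
\[
\EE\bigg\|\Pi\int_0^T\Psi_s\dd W_s\bigg\|^2=\int_0^T\EE\|\Pi(\Psi_sP)\|^2\dd s.
\]
\end{lemma}

\begin{proof}
The square roots of both sides are seminorms in $\Psi$ which are bounded by
$(\int_0^T\EE\|\Psi_s\|^2\dd s)^{1/2}$. By density we may therefore assume that
there is a partition $0=t_0<\dots<t_m=T$ such that $\Psi_se_k=\zeta_{j,k}$ for
$s\in(t_j,t_{j+1}]$, where the $\zeta_{j,k}$ are bounded, $\F_{t_j}$-measurable,
and zero for all but finitely many $k$. Then
\[
\int_0^T\Psi_s\dd W_s=\sum_{j,k}\zeta_{j,k}\,\Delta_{j,k},
\qquad \Delta_{j,k}=\beta^k_{t_{j+1}}-\beta^k_{t_j}.
\]
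Let $\I_j=\sigma(\beta^l_s-\beta^l_{t_j}:s\in[t_j,T],\ l<n)$. This $\sigma$-algebra
is independent of $\F_{t_j}$, and $\G=\G_{t_j}\vee\I_j$ with
$\G_{t_j}\subseteq\F_{t_j}$.

If $k\ge n$, then $\Delta_{j,k}$ is centered and independent of
$\F_{t_j}\vee\I_j$. As this $\sigma$-algebra contains $\G$ and makes $\zeta_{j,k}$
measurable, $\Pi(\zeta_{j,k}\Delta_{j,k})=0$.

If $k<n$, then $\Delta_{j,k}$ is $\G$-measurable, so
$\Pi(\zeta_{j,k}\Delta_{j,k})=(\Pi\zeta_{j,k})\Delta_{j,k}$. Moreover,
$\Pi\zeta_{j,k}=\EE[\zeta_{j,k}\,|\,\G_{t_j}]$ by the independence of $\I_j$ and
$\F_{t_j}$, so $\Pi\zeta_{j,k}$ is $\F_{t_j}$-measurable.

Thus $\Pi\int_0^T\Psi_s\dd W_s$ is the stochastic integral of the elementary
predictable process $\Pi(\Psi_sP)$, and the claim is It\^o's isometry.
\end{proof}

\subsection{A conditional Taylor estimate}\label{sec:taylor}

The following estimate will be applied to each of the maps $F$, $B$, and $\phi$.

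\begin{lemma}\label{lem:taylor}
Let $H_1$ and $H_2$ be Hilbert spaces, let $g\in C^2_b(H_1;H_2)$, let
$x,y\in L^4(\Omega;H_1)$, and let $y$ be $\G$-measurable. Then
\[
\EE\big\|\Pi\big(g(x)-g(y)\big)\big\|^2\le2\|g\|_{C^2_b}^2\,\D(x-y).
\]
\end{lemma}

\begin{proof}
Let $z=x-y$. By Taylor's formula, $g(x)-g(y)=g'(y)z+r$ with
$\|r\|\le\|g\|_{C^2_b}\|z\|^2$. As $g'(y)$ is bounded and $\G$-measurable,
$\Pi(g(x)-g(y))=g'(y)\Pi z+\Pi r$. The second moment of this sum is at most
$2\|g\|_{C^2_b}^2\EE\|\Pi z\|^2+2\EE\|r\|^2\le2\|g\|_{C^2_b}^2\D(z)$.
\end{proof}

\subsection{Weak and strong error}\label{sec:estimate}

We now estimate the two terms of $\D(Z_t)$, using \ref{fact:bdg} for the fourth
moment and Lemmas~\ref{lem:integral} and~\ref{lem:taylor} for the conditional mean.

\begin{proposition}\label{prop:error}
In the setting of Section~\ref{sec:setting} there is $C_0\in(0,\infty)$,
independent of $n$, such that
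\begin{equation}\label{eq:key}
\sup_{t\in[0,T]}\D(Z_t)\le C_0^2\eps_n^2.
\end{equation}
In particular, each $\phi\in C^2_b(H;\R)$ satisfies
\begin{equation}\label{eq:consequences}
\big(\EE\|Z_T\|^4\big)^{1/2}\le C_0\eps_n,
\qquad
\big\|\Pi\big(\phi(X_T)-\phi(Y_T)\big)\big\|_{L^2(\Omega)}
\le\sqrt2\,C_0\|\phi\|_{C^2_b}\,\eps_n.
\end{equation}
\end{proposition}

\begin{proof}
The constants
\[
M=1\vee\sup_{t\le T}\|S_t\|_{L(H)},\qquad
\Lambda=\|F\|_{C^2_b}\vee\|B\|_{C^2_b},\qquad
K=\sup_{t\le T}\EE\big[(1+\|X_t\|_V^2)^2\big]
\]
do not depend on $n$, and $K<\infty$ by
Lemma~\ref{lem:solutions}.\ref{item:moments}. Subtracting the equations for $X$
and $Y$ gives
\begin{equation}\label{eq:Z}
Z_t=\int_0^tS_{t-s}a_s\dd s+\int_0^tS_{t-s}\Phi_s\dd W_s,
\end{equation}
where
\[
a_s=F(X_s)-F(Y_s),\qquad
b_s=B(X_s)-B(Y_s),\qquad
\Phi_s=b_sP+B(X_s)(\Id_U-P).
\]

\emph{Step 1: the fourth moment.}
We have $\|a_s\|\le\Lambda\|Z_s\|$ and, by the definition of $\eps_n$,
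\[
\|\Phi_s\|^2=\|b_sP\|^2+\|B(X_s)(\Id_U-P)\|^2
\le\Lambda^2\|Z_s\|^2+\eps_n(1+\|X_s\|_V^2).
\]
Hence $\EE\|\Phi_s\|^4\le2\Lambda^4\D(Z_s)+2K\eps_n^2$. For fixed $t$ we apply
\ref{fact:bdg} to $\Psi_s=1_{[0,t]}(s)S_{t-s}\Phi_s$. Together with H\"older's
inequality in time, this gives
\begin{align*}
\EE\|Z_t\|^4
&\le8M^4\int_0^t\big(T^3\,\EE\|a_s\|^4+cT\,\EE\|\Phi_s\|^4\big)\dd s
\\
&\le8M^4\Lambda^4(T^3+2cT)\int_0^t\D(Z_s)\dd s+16cM^4T^2K\eps_n^2.
\end{align*}

\emph{Step 2: the conditional mean.}
We apply $\Pi$ to \eqref{eq:Z}. It commutes with the time integral and with the
deterministic operators $S_{t-s}$ and $P$. For the stochastic integral we use
Lemma~\ref{lem:integral} with the same $\Psi$. The term $B(X_s)(\Id_U-P)$
disappears, because $\Phi_sP=b_sP$. Thus
\[
\EE\|\Pi Z_t\|^2
\le2M^2\int_0^t\big(T\,\EE\|\Pi a_s\|^2+\EE\|\Pi b_s\|^2\big)\dd s
\le4M^2\Lambda^2(T+1)\int_0^t\D(Z_s)\dd s.
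\]
The second inequality is Lemma~\ref{lem:taylor} for $g=F$ and $g=B$, which applies
because $Y_s$ is $\G$-measurable by
Lemma~\ref{lem:solutions}.\ref{item:measurable}.

\emph{Step 3: conclusion.}
Let $\kappa=8M^4\Lambda^4(T^3+2cT)+4M^2\Lambda^2(T+1)$. Adding the two estimates
yields
\[
\D(Z_t)\le16cM^4T^2K\eps_n^2+\kappa\int_0^t\D(Z_s)\dd s,\qquad t\in[0,T].
\]
The function $t\mapsto\D(Z_t)$ is bounded by
Lemma~\ref{lem:solutions}.\ref{item:moments}. Gronwall's lemma therefore proves
\eqref{eq:key} with $C_0=4M^2T\sqrt{cK}\,e^{\kappa T/2}$. The first bound in
\eqref{eq:consequences} is contained in \eqref{eq:key}, and the second one follows
from Lemma~\ref{lem:taylor} with $g=\phi$.
\end{proof}

\begin{remark}
Second derivatives enter only through the bound on the remainder in
Lemma~\ref{lem:taylor}. Theorem~\ref{thm:main} thus remains true if $F$, $B$, and
$\phi$ merely have bounded and Lipschitz continuous first derivatives, with the
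Lipschitz constant of $\phi'$ in place of $\sup_x\|\phi''(x)\|$. On the other hand,
Step~2 uses that the noise is perturbed by a projection. We do not reprove
\cite[Proposition~2.4]{HM}, which allows other perturbations of $B$ and is the
route to the theorem taken there.
\end{remark}

\section{Example: path-dependent test functions}\label{sec:example}

The examples in \cite[Section~3]{HM} obtain their rates from
Theorem~\ref{thm:main} and require no change. As \eqref{eq:key} holds at all times
with the same $\sigma$-algebra $\G$, it also covers test functions which depend on
the trajectory, for instance through time averages or finitely many observations.
For additive noise and test functions on the space of continuous paths, see
\cite{BHS}.

\begin{proposition}
Assume the hypotheses of Theorem~\ref{thm:main}, let $\mu$ be a Borel probability
measure on $[0,T]$, and let $\mathbf H=L^2([0,T],\mu;H)$. Then there is
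$C\in(0,\infty)$ such that all $n\in\N$ and $\phi\in C^2_b(\mathbf H;\R)$ satisfy
\[
\big|\EE[\phi(X^\infty)]-\EE[\phi(X^n)]\big|\le C\|\phi\|_{C^2_b}\,\eps_n.
\]
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec:setting} under the measure $\QQ$ from the
proof of Theorem~\ref{thm:main}. By Lemma~\ref{lem:solutions} and Fubini's theorem,
$X$ and $Y$ belong to $L^4(\QQ;\mathbf H)$, the $\mathbf H$-valued variable $Y$ is
$\G$-measurable, and $(\Pi Z)_t=\Pi Z_t$ for $\mu$-almost all $t$. Jensen's
inequality and \eqref{eq:key} give
$\D(Z)\le\int\D(Z_t)\,\mu(\mathrm{d}t)\le C_0^2\eps_n^2$. By
Lemma~\ref{lem:taylor} with $H_1=\mathbf H$,
\[
\big|\EE_\PP[\phi(X)-\phi(Y)]\big|
=\big|\EE_\QQ\big[R\,\Pi\big(\phi(X)-\phi(Y)\big)\big]\big|
\le\|R\|_{L^2(\QQ)}\sqrt2\,C_0\|\phi\|_{C^2_b}\,\eps_n.
\qedhere
\]
\end{proof}

\end{document}
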